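\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{informal}{Informal Theorem}

\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\chld}{\mathsf{Chld}}
\newcommand{\PCF}{\cF\textrm{-PCF}}
\newcommand{\PCM}{\cF\textrm{-PCM}}
\newcommand{\LC}{\cF\textrm{-LC}}

\begin{document}
\title{Generalized Clustering Problems with Arbitrary Service Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider clustering problems in which the set of centers must belong to an arbitrary down-closed family $\cF$, and must meet $c$ budgets. In each budget, every customer pays its own nondecreasing function of its distance to the centers. Outliers, priorities, color quotas, and median and means costs are all of this form.

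We prove a dichotomy for every $\cF$ and every fixed $c$. If the problem can be solved when the balls form a laminar family, then in every metric we can meet all budgets exactly after stretching distances by $O(c^2)$, and by $17$ when $c=1$. If it cannot, no finite stretch is achievable. The reduction is deterministic and never looks at $\cF$.

We also show that the resulting levels of difficulty are distinct unless $\mathrm{P}=\mathrm{NP}$. Outliers can make a $3$-approximable center problem inapproximable, which answers the main open question of Chakrabarty and Negahbani. A second radius can do the same to a problem that is $3$-approximable with outliers.
\end{abstract}

\section{Introduction}

A metric clustering problem is specified by saying which sets of centers may be opened and how the distances to them are judged. In $k$-center, any $k$ points may be opened and the largest distance counts. The first ingredient has been generalized to knapsack constraints~\cite{HS86} and matroids~\cite{CLLW13}. The second has been generalized by discarding outliers~\cite{CKMN01,CGK16,HPST17}, by giving every customer its own radius, or \emph{priority}~\cite{Ple87,BCCN21}, and by imposing a coverage quota on each of several \emph{colors}~\cite{BIPV19}.

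Chakrabarty and Negahbani~\cite{CN18} settled the first ingredient completely for two objectives. Let $\cF$ be any down-closed family of permitted center sets. Without outliers, the bottleneck objective is approximable exactly when one can find a member of $\cF$ that meets each of a given collection of disjoint sets. They call this problem $\PCF$. With outliers, it is approximable exactly when one can maximize the total value of the sets that are met, a problem they call $\PCM$. In both cases the factor is $3$. Their main open question was whether the two conditions differ.

Richer objectives have been treated one at a time. For priorities with outliers, Bajpai et al.~\cite{BCCN21} obtain factor $9$ for a matroid and $14$ for a knapsack. For $c$ colors and a common radius, Anegg, Vargas Koch and Zenklusen~\cite{AVZ22} give a reduction for general $\cF$ that loses $O(2^c)$. They apply it to knapsacks and linear matroids, and separately obtain factor $7$ for a knapsack. For colors together with priorities, Chekuri and Song~\cite{CS24} obtain a constant factor under a cardinality constraint by opening $O(c)$ extra centers. Median objectives under matroid and knapsack constraints have their own rounding algorithms~\cite{KKNSS11,Swa16}.

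\paragraph*{Our Contributions}
We characterize approximability when both ingredients are arbitrary. There are $c$ budgets, and the $i$th one reads
\[
\sum_v g_{i,v}\big(d(v,S)\big)\le b_i .
\]
The only assumption on the functions $g_{i,v}$ is that they are nondecreasing. An algorithm has \emph{dilation} $\rho$ if, whenever some $S\in\cF$ meets the budgets, it finds a member of $\cF$ that meets them with all distances divided by $\rho$. Neither $\cF$ nor any budget is relaxed.

The problem that governs this setting is \emph{laminar coverage}, or $\LC_c$. One is given a laminar family of sets of facilities, each set carrying $c$ values. One seeks $S\in\cF$ such that the sets met by $S$ reach $c$ target values.

\begin{informal}
\emph{Fix $c$. For any class of down-closed families, clustering with $c$ budgets has an efficient algorithm of dilation $16c^2+4c-3$ if $\LC_c$ is efficiently solvable. Otherwise it has no efficient algorithm of any finite dilation.}
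\end{informal}

The formal statements are Theorems~\ref{thm:alg} and~\ref{thm:converse}. Behind them is a fact about metric spaces that does not involve $\cF$ (Theorem~\ref{thm:list}): a polynomial-size list of weighted laminar families approximates the coverage of \emph{all} center sets at once. We obtain the following consequences and separations; see also Table~\ref{tbl}.

\begin{itemize}
\item Under knapsack constraints, any fixed number of budgets can be met with constant dilation (Theorem~\ref{thm:knap}). In particular, colorful priority $k$-supplier needs no extra centers. With randomization, the same holds for a linear matroid together with polynomially bounded knapsacks (Theorem~\ref{thm:linear}).
\item With a common radius the dilation is $4c-1$, in place of the $O(2^c)$ of~\cite{AVZ22}. For $c=1$ this is the factor $3$ of~\cite{CN18}, now obtained from $|C|$ non-adaptive oracle calls, where $C$ is the set of customers.
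\item \emph{Outliers make the problem harder.} Under one matroid and one knapsack constraint, $\PCF$ is easy and $\PCM$ is NP-hard (Theorem~\ref{thm:sep1}). This answers the question of~\cite{CN18} and fills the open entry in their table of results.
\item \emph{Priorities make it harder again.} There is a class for which $\PCM$ is easy and $\LC_1$ is NP-hard (Theorem~\ref{thm:sep2}). So partitions cannot replace laminar families in our dichotomy.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Constraint $\cF$ & No outliers & Outliers & One budget & $c\ge2$ budgets\\ \hline
Knapsack & 3 \cite{HS86} & 3 \cite{CN18} & \textbf{17} & $\boldsymbol{O(c^2)}$\\ \hline
Linear matroid and knapsack$^*$ & 3 \cite{CN18} & 3 \cite{CN18} & \textbf{17} & $\boldsymbol{O(c^2)}$\\ \hline
Matroid & 3 \cite{CLLW13} & 3 \cite{HPST17} & \textbf{17} & hard \cite{AVZ22,DKS23}\\ \hline
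The class of Theorem~\ref{thm:sep2} & \textbf{3} & \textbf{3} & \textbf{hard} & \textbf{hard}\\ \hline
Matroid and knapsack & 3 \cite{CN18} & \textbf{hard} & \textbf{hard} & hard\\ \hline
\end{tabular}
\caption{Achievable dilation. Bold entries are proved here, and ``hard'' means that every finite dilation is NP-hard. In the starred row the weights are polynomially bounded, and the last three algorithms are randomized.}
\label{tbl}
\end{table}

\noindent\textbf{Remark: What Is Not Covered.}
We do not determine the best dilation, and smaller constants are known in special cases, such as those of~\cite{BCCN21,CS24,AVZ22}. Also, median cost with an exact number of discarded customers~\cite{KLS18} is not a sum of per-customer functions, so it lies outside our model. Median cost with penalties lies inside it.

\paragraph*{Our Technique}
A nondecreasing cost is a sum of step functions, so each budget asks that balls of sufficient total weight contain a center. As in~\cite{HS86}, we repeatedly pick a representative ball and hand it the weight of the nearby balls. The difficulty is that an optimal solution may serve these balls and miss their representative. The papers~\cite{CGK16,HPST17,CN18} choose representatives in the order given by a fractional solution. This protects each budget on average over a distribution of solutions, but for two budgets an average is not enough.

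We use the dual form of that argument. The original weight vector is a convex combination of the weight vectors produced by different runs of the greedy procedure, and a short such combination can be computed directly. Thus for every $S$, one of a few runs loses nothing. Since these runs do not depend on any solution, we can choose one for each budget separately.

It remains to fit the representatives of all budgets and all scales into one laminar family. If representatives of the same budget are far apart, a chain of nearby representatives uses each budget at most once. Such chains are short, so we can merge them. Each merged set then absorbs the smaller sets that it touches. This last step is related to the contact forest of~\cite{BCCN21}.

Our first separation is a short application of the paving matroids of Doron-Arad, Kulik and Shachnai~\cite{DKS23}. For the second we hide satisfying assignments in $\cF$ as codewords. We show that any partition for which a codeword matters reveals enough about it for Sudan's list decoder~\cite{Sud97} to find it.

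\section{Preliminaries}

Throughout, $(X,d)$ is a finite metric space with rational distances, and $X=F\cup C$ consists of facilities and customers. We set $d(v,\emptyset)=\infty$. The family $\cF\subseteq 2^F$ is down-closed, and its representation matters only to the solver for $\LC_c$. Costs and values are written in unary unless we say otherwise.

\begin{definition}[$\cF$-clustering with $c$ budgets]
We are given nondecreasing functions $g_{i,v}:[0,\infty]\to\mathbb{R}_{\ge0}$ and budgets $b_i$, for $i\in[c]$ and $v\in C$. Each $g_{i,v}$ is specified by its values at $\infty$ and at the distances $d(v,f)$, $f\in F$, and these values are integers. A set $S\in\cF$ is \emph{$\rho$-feasible} if
\[
\sum_{v\in C} g_{i,v}\big(d(v,S)/\rho\big)\le b_i\qquad\text{for all } i\in[c].
\]
An algorithm has \emph{dilation} $\rho$ if it returns a $\rho$-feasible set whenever a $1$-feasible set exists.
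\end{definition}

For example, take $g_{1,v}(x)=1$ for $x>r$ and $0$ otherwise. This is the supplier problem with radius $r$ and $b_1$ outliers. Letting $r$ depend on $v$ gives priorities, and using one budget per color gives the colorful problem.

A family of nonempty sets is \emph{laminar} if any two of its members are nested or disjoint.

\begin{definition}[$\LC_c$ problem]
We are given a laminar family $\cL\subseteq 2^F$, values $\val_i:\cL\to\mathbb{Z}_{\ge0}$, and targets $m_i$, for $i\in[c]$. For $S\subseteq F$ put
\[
\val_i[S]=\sum_{A\in\cL:\,A\cap S\ne\emptyset}\val_i(A).
\]
The task is to find $S\in\cF$ with $\val_i[S]\ge m_i$ for all $i$, or to report that there is none.
\end{definition}

Because $\cF$ is down-closed, $\PCM$ is equivalent to the case where $c=1$ and the members of $\cL$ are disjoint. In $\PCF$, all of these disjoint members must be met. Let $\rho_c=16c^2+4c-3$, so that $\rho_1=17$.

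\begin{theorem}\label{thm:alg}
Let $N=|C||F|$. There is a deterministic algorithm of dilation $\rho_c$ for $\cF$-clustering with $c$ budgets that makes at most $N^c$ non-adaptive calls to a solver for $\LC_c$. Apart from these calls, it runs in time $N^c$ times a polynomial in the input size. Costs may be given in binary if the solver accepts binary values.
\end{theorem}

The converse holds even for ultrametrics.

\begin{theorem}\label{thm:converse}
If $\cF$-clustering with $c$ budgets has a polynomial time algorithm of some dilation $\rho$, then $\LC_c$ can be solved in polynomial time.
\end{theorem}

\begin{proof}
We may assume $F\in\cL$, by adding it with zero values. Create a customer $v_A$ for each $A\in\cL$, and let $\hat A=A\cup\{v_{A'}:A'\in\cL,\ A'\subseteq A\}$. The sets $\hat A$ are laminar. Fix an integer $K>\rho\ge 1$. For $x\ne y$ let $d(x,y)=K^{|A|}$, where $A$ is the smallest set with $x,y\in\hat A$. This is an ultrametric.

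We have $d(v_A,f)=K^{|A|}$ for $f\in A$, and $d(v_A,f)\ge K^{|A|+1}$ for all other facilities. Let $g_{i,v_A}(x)=\val_i(A)$ for $x>K^{|A|}$ and $0$ otherwise, and let $b_i=\sum_A\val_i(A)-m_i$. At dilation $1$ and at dilation $\rho$ alike, $v_A$ pays exactly when $S$ misses $A$. So the $1$-feasible sets, the $\rho$-feasible sets and the solutions of the $\LC_c$ instance coincide.
\end{proof}

We will work with weighted balls in place of cost functions. A \emph{demand} $u$ has a location $x_u\in X$, a radius $r_u\ge0$, a positive integer weight $w_u$, and a color in $[c]$. Its ball $B_u=\{f\in F:d(x_u,f)\le r_u\}$ is assumed to be nonempty. Let $Q_i$ be the set of demands of color $i$, and put
\[
\cov_i(S,\rho)=\sum_{u\in Q_i:\ d(x_u,S)\le\rho r_u}w_u .
\]
The distance between two sets is the least distance between their elements.

\section{Algorithm and Analysis: Proof of Theorem~\ref{thm:alg}}

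The theorem follows from the next statement.

\begin{theorem}\label{thm:list}
Suppose there are at most $N$ demands of each color. In time $N^c$ times a polynomial, one can compute a list of at most $N^c$ weighted laminar families $(\cL,\val_1,\dots,\val_c)$ on $F$, each with $\sum_A\val_i(A)=w(Q_i)$, such that for every $S\subseteq F$:
\begin{enumerate}
\item[(a)] every member of the list has $\val_i[S]\le\cov_i(S,\rho_c)$ for all $i$;
\item[(b)] some member of the list has $\val_i[S]\ge\cov_i(S,1)$ for all $i$.
\end{enumerate}
If all radii are equal, then $\rho_c$ may be replaced by $4c-1$, and each family may be taken to consist of disjoint sets.
\end{theorem}

Section~\ref{sec:greedy} chooses the representatives, and Section~\ref{sec:laminar} builds the laminar families.

\subsection{A Short List of Greedy Runs}\label{sec:greedy}

Let $G$ be a simple graph on a nonempty set $Q$ with positive integer weights $w$. A \emph{run} on $G$ is any execution of the following procedure.

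\begin{quote}
Set $U\leftarrow Q$. While $U\neq\emptyset$: pick any $v\in U$ and call it a \emph{representative}; let $\chld(v)$ consist of $v$ and its neighbors in $U$; remove $\chld(v)$ from $U$.
\end{quote}

\begin{fact}\label{fact}
The representatives of a run are pairwise non-adjacent, and the sets $\chld(v)$ partition $Q$.
\end{fact}

The \emph{mass vector} $\mu\in\mathbb{Z}^Q$ of a run has $\mu(v)=w(\chld(v))$ at representatives and is zero elsewhere.

\begin{lemma}\label{lem:hull}
In polynomial time one can find at most $|Q|$ runs such that $w$ is a convex combination of their mass vectors.
\end{lemma}

\begin{proof}
Extend the definition of $\mu$ to unfinished runs by setting $\mu(u)=w_u$ for $u\in U$. The run that has not yet started has mass vector $w$.

Consider an unfinished run with mass vector $\mu$, and let $\mu^v$ be the mass vector after picking $v\in U$. Writing $e_v$ for unit vectors and $\sim$ for adjacency,
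\[
\mu^v-\mu=\sum_{u\in U:\,u\sim v}w_u(e_v-e_u).
\]
Hence
\[
\sum_{v\in U}w_v(\mu^v-\mu)=\sum_{(u,v)\in U^2:\,u\sim v}w_uw_v(e_v-e_u)=0,
\]
because the pairs $(u,v)$ and $(v,u)$ cancel. So $\mu$ is a convex combination of the vectors $\mu^v$.

We maintain at most $|Q|$ runs, possibly unfinished, whose mass vectors have $w$ in their convex hull. In each round, replace every unfinished run by all of its one-step extensions. This gives at most $|Q|^2$ runs, with mass vectors $\mu_1,\mu_2,\dots$, and the system $\sum_t\theta_t\mu_t=w$, $\theta\ge0$ is still feasible. Compute a basic solution and keep the runs in its support. There are at most $|Q|$ of them. Every mass vector has coordinate sum $w(Q)$, so $\sum_t\theta_t=1$.

After $|Q|$ rounds all runs are finished. Each linear system has integer entries of size at most $w(Q)$, so the total time is polynomial.
\end{proof}

\subsection{Reduction to $\LC_c$}\label{sec:laminar}

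Let $\lambda=2c+2$. For each integer $j$ define
\[
R_j=\lambda^j,\qquad D_j=4cR_j,\qquad \Delta_j=2(c-1)R_j+cD_{j-1}.
\]
Note that $(c+1)D_{j-1}=2cR_j$. A demand $u$ has \emph{level} $j$ if $R_{j-1}<r_u\le R_j$; its ball then has diameter at most $2R_j$. Let $G_i$ be the graph on $Q_i$ that joins $u$ and $v$ when they have the same level $j$ and $d(B_u,B_v)\le\Delta_j$. Demands of radius zero have no level and are isolated in $G_i$.

Fix one run on each $G_i$, using the empty run if $Q_i=\emptyset$. We build a family $\cL$, and a set $A_v\in\cL$ for each representative $v$.

\begin{enumerate}
\item Start with all singletons of $F$. If $r_v=0$ then $B_v$ is a singleton, and we put $A_v=B_v$.
\item Process the levels that occur in increasing order. At level $j$, call the sets already in $\cL$ \emph{old}.
\begin{enumerate}
\item \emph{Link} two representatives $u,v$ of level $j$, of any colors, if $d(B_u,B_v)\le D_{j-1}$.
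\item For each connected component $K$ of the links, add to $\cL$ the union $A_K$ of all maximal old sets that meet $\bigcup_{v\in K}B_v$. Put $A_v=A_K$ for all $v\in K$.
\end{enumerate}
\item Let $\val_i(A)$ be the total mass of the representatives $v\in Q_i$ with $A_v=A$.
\end{enumerate}

Since the singletons are old, we always have $B_v\subseteq A_v$.

\begin{claim}\label{clm:small}
Every component contains at most $c$ representatives.
\end{claim}

\begin{proof}
Otherwise some path of links joins two distinct representatives $u,v$ of the same color $i$. Choose a shortest path among all such pairs. Its interior vertices have distinct colors, none equal to $i$. So it has at most $c-1$ interior vertices and at most $c$ links, and
\[
d(B_u,B_v)\le 2(c-1)R_j+cD_{j-1}=\Delta_j .
\]
Then $u$ and $v$ are adjacent in $G_i$, contrary to Fact~\ref{fact}.
\end{proof}

\begin{claim}\label{clm:laminar}
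After level $j$ is processed, $\cL$ is laminar and its members have diameter at most $D_j$.
\end{claim}

\begin{proof}
By induction, the old sets are laminar and have diameter at most $D_{j-1}$. The maximal ones partition $F$. Balls from different components are more than $D_{j-1}$ apart, so no old set meets two such balls. The sets $A_K$ are therefore disjoint unions of maximal old sets, and $\cL$ stays laminar.

By Claim~\ref{clm:small},
\begin{equation}\label{eq:diam}
\operatorname{diam}\bigcup_{v\in K}B_v\le 2cR_j+(c-1)D_{j-1}.
\end{equation}
Every point of $A_K$ is within $D_{j-1}$ of this union. Hence $\operatorname{diam}A_K\le2cR_j+(c+1)D_{j-1}=D_j$.
\end{proof}

\begin{claim}\label{clm:dilation}
If $u\in\chld(v)$ and $f\in A_v$, then $d(x_u,f)\le\rho_c r_u$.
\end{claim}

\begin{proof}
If $r_u=0$, then $u=v$ and $f=x_u$. Otherwise let $j$ be the common level of $u$ and $v$. Some point of $B_v$ is within $r_u+\Delta_j$ of $x_u$. By~\eqref{eq:diam}, that point is within $2cR_j+cD_{j-1}$ of $f$. Therefore
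\begin{equation}\label{eq:dil}
d(x_u,f)\le r_u+(4c-2)R_j+2cD_{j-1}.
\end{equation}
Since $R_j<(2c+2)r_u$ and $D_{j-1}<4cr_u$, this is at most $\big(1+(4c-2)(2c+2)+8c^2\big)r_u=\rho_cr_u$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:list}]
Apply Lemma~\ref{lem:hull} to each nonempty $G_i$. Carry out the construction for each of the at most $N^c$ ways to choose one of the resulting runs for every color. By Fact~\ref{fact}, the values of color $i$ sum to $w(Q_i)$.

For (a), observe that $\val_i[S]$ is the total weight of the disjoint sets $\chld(v)$, taken over the representatives $v\in Q_i$ with $A_v\cap S\ne\emptyset$. By Claim~\ref{clm:dilation}, every demand in these sets is counted in $\cov_i(S,\rho_c)$.

For (b), consider the linear function
\[
\mu\mapsto\sum_{v\in Q_i:\ B_v\cap S\neq\emptyset}\mu(v).
\]
Its value at $w$ is $\cov_i(S,1)$. By Lemma~\ref{lem:hull}, it is at least as large at the mass vector of one of our runs on $G_i$. Choose such a run for every $i$. Since $B_v\subseteq A_v$, the resulting family has $\val_i[S]\ge\cov_i(S,1)$ for all $i$.

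Finally, suppose all radii equal $r>0$. Use a single level, with $r$ in place of $R_j$ and $0$ in place of $D_{j-1}$. This is valid because the old sets are singletons. The sets $A_K$ are disjoint and carry all the value, and~\eqref{eq:dil} becomes $d(x_u,f)\le(4c-1)r$. The case $r=0$ is immediate.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alg}]
Fix $i$ and $v$, and write $g=g_{i,v}$. Let $r_1<\dots<r_s$ be the distances from $v$ to the facilities, and let $r_{s+1}=\infty$. For each $t\le s$, create a demand of color $i$ at $v$ with radius $r_t$ and weight $g(r_{t+1})-g(r_t)$, omitting it if the weight is zero. Each color receives at most $N$ demands. The function
\[
\hat g(x)=g(r_1)+\sum_{t\le s:\ r_t<x}\big(g(r_{t+1})-g(r_t)\big)
\]
equals $g$ evaluated at the least $r_t\ge x$. So $\hat g\ge g$, with equality at $r_1,\dots,r_{s+1}$.

Let $T_i=\sum_vg_{i,v}(\infty)$. Summing over the customers gives
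\begin{equation}\label{eq:cost}
\sum_vg_{i,v}\big(d(v,S)/\rho\big)\le T_i-\cov_i(S,\rho),\qquad\text{with equality when }\rho=1.
\end{equation}
Call the solver on every member of the list from Theorem~\ref{thm:list}, with targets $m_i=T_i-b_i$. If a $1$-feasible set exists, then some call succeeds, by (b). Any set that is returned is $\rho_c$-feasible, by (a) and~\eqref{eq:cost}.
\end{proof}

\section{Applications and Extensions}

We first solve $\LC_c$ for the standard constraints, with $c$ fixed. We may assume that $\cL$ contains $F$ and all singletons, so that it is a tree whose leaves are the facilities.

\medskip\noindent\textbf{Knapsack Constraints.}

\begin{theorem}\label{thm:knap}
Let $\cF$ be given by a constant number of knapsack constraints, all but one of which have polynomially bounded weights. Then $\cF$-clustering with $c$ budgets has a polynomial time algorithm of dilation $\rho_c$.
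\end{theorem}

\begin{proof}
Describe a set $S\subseteq A\in\cL$ by whether it is empty, by the $c$ values it collects from members of $\cL$ contained in $A$, and by its weights in the polynomially bounded knapsacks. There are polynomially many descriptions. For each one, store the least possible weight in the remaining knapsack. The table of $A$ is computed by merging the tables of its children one at a time, and then adding the values of $A$ to the nonempty entries. The table of $F$ solves $\LC_c$.
\end{proof}

\noindent\textbf{A Matroid Constraint.}
The function $S\mapsto\sum_{A\in\cL}\val_1(A)\min(1,|S\cap A|)$ is laminar concave, and hence $\mathrm{M}^\natural$-concave. So is the function that is $0$ on the independent sets of a matroid and $-\infty$ elsewhere. A sum of two $\mathrm{M}^\natural$-concave functions can be maximized in polynomial time~\cite{Mur03}. Theorem~\ref{thm:alg} therefore gives the following.

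\begin{theorem}
For a matroid given by an independence oracle, clustering with one budget has a polynomial time algorithm of dilation $17$, even with binary costs.
\end{theorem}

\noindent\textbf{A Linear Matroid and Knapsack Constraints.}
Here we use the algebraic approach to exact matroid problems~\cite{CGM92}.

\begin{theorem}\label{thm:linear}
Let $\cF$ be given by a matroid, represented over $\mathbb{Q}$ or a finite field, and a constant number of polynomially bounded knapsacks. Then $\cF$-clustering with $c$ budgets has a randomized polynomial time algorithm of dilation $\rho_c$. For the colorful supplier problem the factor is $4c-1$.
\end{theorem}

\begin{proof}
Let the matrix $M$, with $r$ rows, represent the matroid, and let $a_j$ be the knapsack weights. Introduce indeterminates $t_i,s_j,x_f$, and put $y_A=\prod_it_i^{\val_i(A)}$. Let $D$ be the diagonal matrix with entries $x_f\prod_js_j^{a_j(f)}$. Let $P$ be the $F\times\cL$ matrix with $P_{f,A}=\prod_{A'\in\cL:\,f\in A'\subseteq A}y_{A'}$ if $f\in A$, and $P_{f,A}=0$ otherwise.

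For $1\le k\le r$, take matrices $Y$ and $Z$ of new indeterminates, of sizes $k\times r$ and $|\cL|\times k$. The Cauchy--Binet formula gives
\[
\det(YMDPZ)=\sum_{S\subseteq F,\ \cA\subseteq\cL,\ |S|=|\cA|=k}\det(YM_S)\,\det D_{S,S}\,\det P_{S,\cA}\,\det Z_{\cA}.
\]
The first factor is nonzero exactly when $S$ is independent. By Lindstr\"om's lemma~\cite{Lin73}, $\det P_{S,\cA}$ is a signed sum over the systems of vertex-disjoint upward paths from $S$ to $\cA$. There is at most one such system, since each path must stop at the first member of $\cA$ it reaches. It contributes the product of $y_A$ over its nodes. Terms for different pairs $(S,\cA)$ cannot cancel, because the polynomials $\det Z_\cA\prod_{f\in S}x_f$ are linearly independent.

All nodes on these paths are met by $S$. Conversely, the nodes met by $S$ can be partitioned into such paths, by letting each internal one extend the path of one child that $S$ meets. So a solution of size $k$ exists exactly when the determinant contains a monomial whose $t$-degrees reach the targets and whose $s$-degrees respect the knapsacks.

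To test this, substitute random values for $x,Y,Z$, from an extension field if needed, and interpolate in the constantly many remaining variables. The empty set is checked directly. To find a solution, delete facilities one at a time as long as the instance remains feasible; the remaining facilities form a solution.
\end{proof}

\subsection{The Case of No Outliers}

Without outliers, the center problem under one matroid and one knapsack constraint has a $3$-approximation, because its $\PCF$ problem is weighted matroid intersection~\cite{CN18}. We show that outliers destroy this. The matroids below have polynomial time independence tests.

\begin{theorem}\label{thm:sep1}
For one matroid and one polynomially bounded knapsack constraint, $\PCM$ is NP-hard. The center problem with outliers (where $F=C=X$) is NP-hard to approximate within any factor $\rho$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a formula on $n$ variables. Put $E=[4n]$, $k=2n$ and $T=\sum_{i=1}^n(8i-3)$. Encode an assignment by the $k$-set that contains $\{4i-3,4i\}$ if variable $i$ is true, and $\{4i-2,4i-1\}$ if it is false. Each of these sets has sum $T$.

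Following~\cite{DKS23}, call $S\subseteq E$ independent if $|S|\le k$, unless $S$ is a $k$-set of sum $T$ that does not encode a satisfying assignment. To check the exchange axiom, it suffices to consider independent sets $I,J$ with $|I|=k-1$, $|J|=k$ and $I\not\subseteq J$. Then $J\setminus I$ has at least two elements, and at most one of them completes $I$ to a set of sum $T$. So this is a matroid.

Let $W=11n^2$, which exceeds the sum of $E$. Give $e$ the weight $a(e)=W+e$, and set the knapsack capacity to $B=kW+T$. A set has weight exactly $B$ if and only if it has size $k$ and sum $T$. Hence some $S\in\cF$ has $a(S)\ge B$ if and only if $\varphi$ is satisfiable. This is an instance of $\PCM$ with singleton parts.

For the center problem, enlarge each $e$ to a group of $a(e)$ points, making the new points loops of the matroid. Distances are $1$ inside a group and $\rho+1$ between groups. Require $B$ points to be served. A set $S\subseteq E$ serves exactly $a(S)$ points at every radius in $[1,\rho]$. So the optimum is at most $1$ if $\varphi$ is satisfiable, and exceeds $\rho$ otherwise.
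\end{proof}

For the matroid alone, give the singletons the values $W+e$ and $W-e$, with targets $kW+T$ and $kW-T$. This forces size $k$ and sum $T$, so $\LC_2$ is NP-hard for matroids, although $\LC_1$ is easy. This hardness also follows by combining~\cite{AVZ22} with~\cite{DKS23}.

\subsection{The Case of Two Radii}

For matroids and for knapsacks, factor $3$ survives when there are outliers and two different radii~\cite{BCCN21}. In general, no factor does.

\begin{theorem}\label{thm:sep2}
There is a class of down-closed families with polynomial time membership tests for which $\PCM$ is solvable in deterministic polynomial time and $\LC_1$ is NP-hard. For this class the supplier problem with outliers has a $3$-approximation, but with two radii every finite dilation is NP-hard.
\end{theorem}

Given a formula $\varphi$ on $n$ variables, choose a prime $q$ with $(400n)^2<q\le2(400n)^2$. Order $\Fq$ as $0<1<\dots<q-1$, and let $F=\Fq\times\Fq\times\{0,1\}$. The pair $\{(x,y,0),(x,y,1)\}$ is the \emph{cell} $(x,y)$, which lies in \emph{column} $x$. Define
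\[
\ell(S)=|S|+\text{the number of cells met by }S .
\]
For a polynomial $p\in\Fq[X]$ of degree less than $n$, let
\[
S_p=\{(x,y,0):y\le p(x)\}\cup\{(x,y,1):y\ge p(x)\}.
\]
This set contains both elements of the $q$ cells $(x,p(x))$, and one element of every other cell. So $\ell(S_p)=T$, where $T=2q^2+q$. Call $p$ \emph{satisfying} if its $n$ coefficients form a $0/1$ assignment that satisfies $\varphi$. Put
\[
\cF_0=\{S:\ell(S)<T\},\qquad \cF=\cF_0\cup\{S_p:p\text{ is satisfying}\}.
\]
The family $\cF$ is down-closed because $\ell$ is strictly increasing. Membership can be tested by interpolation.

Now fix an instance of $\PCM$. By adding singleton parts, assume that its parts form a partition $\cP$ of $F$. Write $V(S)$ for the total value of the parts met by $S$, and $V(e)$ for the value of the part containing $e$.

\begin{claim}\label{clm:matching}
One can maximize $V$ over $\cF_0$ in polynomial time.
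\end{claim}

\begin{proof}
Call a cell \emph{split} if its elements lie in different parts. Form a graph on $\cP$ with one edge for each split cell. We may assume that $S$ has at most one element in each part. If $S$ consists of $j$ full cells and $i$ further elements, then $\ell(S)=3j+2i$, and $S$ meets the endpoints of a $j$-edge matching and $i$ further parts. Conversely, any such matching and parts can be met by a set with $\ell(S)\le3j+2i$.

For each pair $(i,j)$ with $3j+2i<T$ and $2j+i\le|\cP|$, we find the best choice as a maximum-weight perfect matching. Give each edge the total value of its two ends. Add $i$ vertices joined to every part, with the value of the part as edge weight. Add $|\cP|-2j-i$ more vertices joined to every part with weight zero.
\end{proof}

Call $p$ \emph{relevant} if $V(S_p)>\max_{S\in\cF_0}V(S)$. It remains to list the relevant polynomials.

Call a part \emph{large} if it has more than $\sqrt q$ elements, and \emph{small} otherwise. In each split cell we mark one element. If exactly one of the two lies in a small part, mark that one. Otherwise mark one of maximum value. A split cell is \emph{bad} for a set $S$ if $S$ omits its marked element.

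\begin{claim}\label{clm:bad}
If $p$ is relevant, then all cells $(x,p(x))$ are split, and at most $5q^{3/2}$ cells are bad for $S_p$.
\end{claim}

\begin{proof}
By relevance, no set $S'$ has both $\ell(S')<T$ and $V(S')\ge V(S_p)$. In particular, $S_p$ has at most one element in each part, which proves the first assertion.

Consider a bad cell. Let $e\notin S_p$ be its marked element, and let $e'\in S_p$ be the other one. There are at most $2q^{3/2}$ large parts, so $e'$ lies in a large part for at most $2q^{3/2}$ bad cells. In every other bad cell, the marking rule shows that $e$ lies in a small part and that $V(e)\ge V(e')$. These cells are of three kinds.

\begin{itemize}
\item The part of $e$ contains an element $h\in S_p$ whose cell is not full. Then $S_p-h+e$ has the same size and value as $S_p$, and meets one cell fewer. This is impossible.
\item The part of $e$ contains one of the $2q$ elements of the full cells. As the part is small, there are at most $2q^{3/2}$ such cells in total.
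\item The part of $e$ is not met by $S_p$. Suppose there are two such cells, numbered so that $V(e_1')\ge V(e_2')$. Then $S_p-e_2'+e_1$ has the same size as $S_p$ and meets one cell fewer. Its value is no smaller, because $V(e_1)\ge V(e_1')\ge V(e_2')$. So there is at most one such cell.
\end{itemize}
The total is at most $4q^{3/2}+1\le5q^{3/2}$.
\end{proof}

\begin{claim}\label{clm:decode}
In polynomial time one can compute a list that contains all relevant polynomials.
\end{claim}

\begin{proof}
The restriction of $S_p$ to column $x$ depends only on $z=p(x)$; call it the \emph{pattern} of $z$. Let $L_x$ be the set of those $z$ for which the cell $(x,z)$ is split and at most $10\sqrt q$ cells of column $x$ are bad for the pattern of $z$. These sets are computable from the instance. By Claim~\ref{clm:bad}, a relevant $p$ has $p(x)\in L_x$ for at least $q/2$ values of $x$.

Next we bound $|L_x|$. Let $z$ and $z'$ be its least and greatest elements, and let $y\in L_x$ lie strictly between them. The cell $(x,y)$ is split. From this cell, the pattern of $z$ takes only $(x,y,1)$, and the pattern of $z'$ takes only $(x,y,0)$. So the cell is bad for one of the two patterns. It follows that $|L_x|\le20\sqrt q+2\le22\sqrt q$.

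We finish with Sudan's argument~\cite{Sud97}. A polynomial $H(X,Y)$ with $\deg_X H<q/4$ and $\deg_YH\le100\sqrt q$ has more than $25q^{3/2}$ coefficients. By linear algebra we find a nonzero one that vanishes at the at most $22q^{3/2}$ points $(x,z)$ with $z\in L_x$. If $p$ is relevant, then $H(X,p(X))$ has at least $q/2$ roots and degree less than $q/4+100n\sqrt q<q/2$. So it is zero, and $Y-p(X)$ divides $H$. All such factors can be found deterministically in time polynomial in $q$~\cite{RR00}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sep2}]
To solve $\PCM$, return the best among the set from Claim~\ref{clm:matching} and the sets $S_p$ for the satisfying polynomials $p$ in the list from Claim~\ref{clm:decode}. The $3$-approximation then follows from~\cite{CN18}, or from Theorem~\ref{thm:list} by trying each possible radius.

On the other hand, $\ell$ is the coverage function of the laminar family of singletons and cells, with unit values. Some $S\in\cF$ has $\ell(S)\ge T$ exactly when $\varphi$ is satisfiable, so $\LC_1$ is NP-hard. The sets of positive value have only two sizes. The instance built in Theorem~\ref{thm:converse} is thus a supplier problem with outliers and two radii.
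\end{proof}

\subsection{Handling Approximation}

The reduction also passes on the guarantee of an approximate solver. Call $\sum_A\val_i(A)-\val_i[S]$ the $i$th \emph{loss} of $S$. Let $\alpha\ge1$ and $\cF'\supseteq\cF$. An \emph{$(\alpha,\cF')$-solver} is given bounds on the $c$ losses. Whenever some member of $\cF$ meets these bounds, it returns a member of $\cF'$ that meets $\alpha$ times the bounds.

\begin{theorem}
Given an $(\alpha,\cF')$-solver and an instance with a $1$-feasible set, the algorithm of Theorem~\ref{thm:alg} finds $S\in\cF'$ with $\sum_vg_{i,v}(d(v,S)/\rho_c)\le\alpha b_i$ for all $i$.
\end{theorem}

\begin{proof}
Let $\beta_i=T_i-w(Q_i)=\sum_vg_{i,v}(d(v,F))\ge0$, and use the loss bounds $b_i-\beta_i$. By Theorem~\ref{thm:list}(b), a $1$-feasible set meets them in some member of the list. For that member, the solver returns a set whose losses are at most $\alpha(b_i-\beta_i)$. By Theorem~\ref{thm:list}(a) and~\eqref{eq:cost}, the dilated costs of any such set are at most $\beta_i+\alpha(b_i-\beta_i)\le\alpha b_i$.
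\end{proof}

\begin{thebibliography}{KKNSS11}
\small

\bibitem[AVZ22]{AVZ22} G.~Anegg, L.~Vargas Koch, and R.~Zenklusen. Techniques for generalized colorful $k$-center problems. arXiv:2207.02609, 2022.

\bibitem[BCCN21]{BCCN21} T.~Bajpai, D.~Chakrabarty, C.~Chekuri, and M.~Negahbani. Revisiting priority $k$-center: Fairness and outliers. In \emph{ICALP}, 2021. arXiv:2103.03337.

\bibitem[BIPV19]{BIPV19} S.~Bandyapadhyay, T.~Inamdar, S.~Pai, and K.~Varadarajan. A constant approximation for colorful $k$-center. In \emph{ESA}, 2019.

\bibitem[CGK16]{CGK16} D.~Chakrabarty, P.~Goyal, and R.~Krishnaswamy. The non-uniform $k$-center problem. In \emph{ICALP}, 2016.

\bibitem[CGM92]{CGM92} P.~M. Camerini, G.~Galbiati, and F.~Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J. Algorithms}, 13(2):258--273, 1992.

\bibitem[CKMN01]{CKMN01} M.~Charikar, S.~Khuller, D.~M. Mount, and G.~Narasimhan. Algorithms for facility location problems with outliers. In \emph{SODA}, 2001.

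\bibitem[CLLW13]{CLLW13} D.~Z. Chen, J.~Li, H.~Liang, and H.~Wang. Matroid and knapsack center problems. In \emph{IPCO}, 2013.

\bibitem[CN18]{CN18} D.~Chakrabarty and M.~Negahbani. Generalized center problems with outliers. In \emph{ICALP}, 2018. arXiv:1805.02217.

\bibitem[CS24]{CS24} C.~Chekuri and J.~Song. Colorful priority $k$-supplier. arXiv:2406.14984, 2024.

\bibitem[DKS23]{DKS23} I.~Doron-Arad, A.~Kulik, and H.~Shachnai. Lower bounds for matroid optimization problems with a linear constraint. arXiv:2307.07773, 2023.

\bibitem[HPST17]{HPST17} D.~G. Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh. A lottery model for center-type problems with outliers. In \emph{APPROX/RANDOM}, 2017.

\bibitem[HS86]{HS86} D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM}, 33(3):533--550, 1986.

\bibitem[KKNSS11]{KKNSS11} R.~Krishnaswamy, A.~Kumar, V.~Nagarajan, Y.~Sabharwal, and B.~Saha. The matroid median problem. In \emph{SODA}, 2011.

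\bibitem[KLS18]{KLS18} R.~Krishnaswamy, S.~Li, and S.~Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. In \emph{STOC}, 2018.

\bibitem[Lin73]{Lin73} B.~Lindstr\"om. On the vector representations of induced matroids. \emph{Bull. London Math. Soc.}, 5:85--90, 1973.

\bibitem[Mur03]{Mur03} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem[Ple87]{Ple87} J.~Plesn\'{\i}k. A heuristic for the $p$-center problem in graphs. \emph{Discrete Appl. Math.}, 17(3):263--268, 1987.

\bibitem[RR00]{RR00} R.~M. Roth and G.~Ruckenstein. Efficient decoding of Reed--Solomon codes beyond half the minimum distance. \emph{IEEE Trans. Inform. Theory}, 46(1):246--257, 2000.

\bibitem[Sud97]{Sud97} M.~Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. \emph{J. Complexity}, 13(1):180--193, 1997.

\bibitem[Swa16]{Swa16} C.~Swamy. Improved approximation algorithms for matroid and knapsack median problems and applications. \emph{ACM Trans. Algorithms}, 12(4), 2016.

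\end{thebibliography}
\end{document}
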